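\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\DeclareMathOperator{\wri}{wr}
\newcommand{\arr}[1]{\xrightarrow{\;#1\;}}
\newcommand{\Arr}[1]{\overset{#1}{\Longrightarrow}}

\title{Torus Knot Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We show that the Upsilon invariant determines the smooth cobordism distance between torus knots of arbitrary braid indices $r<p$ up to an error less than $3p/r$, once the $r$-stranded knot is long enough. The same technique yields the exact $4$-genus of all sufficiently negative cables of positive torus knots.
\end{abstract}

\maketitle

\section{Introduction}

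The cobordism distance $d(K,L)$ of two oriented knots is the minimal genus of a smooth connected oriented surface in $S^3 \times [0,1]$ joining them. For torus knots, it measures the failure of a smooth version of adjacency between plane curve singularities. Upper bounds typically come from locating one fibre surface inside another. For example, Baader and Dehornoy~\cite{BD} take positive braid knots apart by removing one square of a generator at a time, and search the fibre surface of $T(p,q)$ for large $2$-stranded pieces. Lower bounds come from the Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o~\cite{OSS}:
\begin{equation}\label{bound}
|\Upsilon_K(t)-\Upsilon_L(t)| \leq t \, d(K,L) \qquad (0 \leq t \leq 1).
\end{equation}
In this paper, we take torus knots apart into $r$-stranded pieces, for any~$r$, and lose almost nothing against~\eqref{bound}.

\begin{theorem} Let $K=T(p,q)$ and $L=T(r,s)$ be positive torus knots with $2 \leq r<p<q$ and $rs \geq 14pq$. Then
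$$d(K,L)=\frac{r}{2} \left( \Upsilon_K \left( \frac{2}{r} \right) - \Upsilon_L \left( \frac{2}{r} \right) \right)+e,$$
where $0 \leq e<3p$. If in addition $s \geq 14pr$, then $e<3p/r$.
\end{theorem}

The main term equals $g(L)-g(K)+D_r(K)$, where
$$D_r(K)=\max_{m \geq 0} \big( m-r \, \#(S \cap [0,m)) \big)$$
and $S \subset \Z_{\geq 0}$ is the semigroup generated by $p$ and $q$. The number $D_r(K)$ is of the order of $pq/2r$ when $p/r$ is large. In contrast, the second error bound only involves the ratio of the braid indices.

The general estimate known so far is Baader's~\cite{Ba}: the distance exceeds the difference of the genera by at most $p+q+r+s$. This margin is larger than $D_r(K)$ itself. Exact formulas were found by Feller~\cite{Fe} for braid indices with sum at most six, and by Baader, Feller, Lewark and Zentner~\cite{BFLZ} for the braid indices two and six. Further special pairs are treated in~\cite{BCG} and~\cite{FP}; see~\cite{BLMT} for the locally flat setting. Theorem~1 gives the following formula for every pair of braid indices.

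\begin{corollary} Fix $2 \leq r<p$, and let $t_r(p)$ be the maximal number of edges of an $r$-partite graph on $p$ vertices. For all positive torus knots with $q>p$ and $rs \geq 14pq$,
$$d(T(p,q),T(r,s))=\frac{(r-1)s}{2}-\frac{q}{p} \, t_r(p)+O(1),$$
with a constant depending on $p$ only.
\end{corollary}

The heart of the proof is a statement about cables, in which there is no error term. We write $K_{r,s}$ for the cable of $K$ with winding number~$r$, and $g_4$ for the smooth $4$-genus. The parameters $r \geq 2$ and $s$ are always coprime.

\begin{theorem} Let $K$ be a positive torus knot of genus $g$, and let $s>2rg$. Then
$$g_4(K_{r,-s})=\frac{(r-1)(s-1)}{2}.$$
\end{theorem}

Thus the companion, which adds $rg$ to the Seifert genus, adds nothing to the $4$-genus. This phenomenon persists for all knots, up to an error independent of $r$ and $s$.

\begin{theorem} Suppose that a knot $K$ bounds a connected oriented immersed surface of genus $h$ in $B^4$, with $c_+$ positive and $c_-$ negative transverse double points. Then for all positive $s \geq c_- r(r-1)$,
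$$r \nu^+(K) \leq g_4(K_{r,s})-\frac{(r-1)(s-1)}{2} \leq r(h+c_+)+c_-.$$
\end{theorem}

Here $\nu^+ \geq 0$ is the concordance invariant of Hom and Wu. The lower bound is due to Wu~\cite{Wu} and Sato~\cite{Sa}, and holds for all $s>0$. The new point is that $c_-$ is not multiplied by $r$. An independence of the winding number of this kind was previously known for locally flat surfaces~\cite{FMP}. For the mirror image of a positive braid knot of genus~$g$, the trefoil plumbing structure of~\cite{BD} allows us to take $h=c_+=0$ and $c_-=g$.

Sections~2 and~3 contain the constructions of cobordisms. In Section~4, we bring torus braids into a form where the semigroup becomes visible. The theorems are proved in the last two sections. We do not determine the distance between torus knots of nearly equal genus, nor do we know whether $e$ always vanishes.

\section{Saddle moves on braids}

We compose braids downwards, and write $\alpha \otimes \beta$ for $\alpha$ placed to the left of $\beta$. The trivial $n$-braid is $1_n$, the positive half twist is $\Delta_n$, and $\delta_n=\sigma_1 \cdots \sigma_{n-1}$. If $I$ is an interval of strands, then $\Delta_I$ is the half twist on $I$. Let $X_{m,n}$ be the positive permutation braid in which $m$ parallel strands cross the $n$ parallel strands to their right. The clasp between these two bundles is $R_{m,n}=X_{m,n}X_{n,m}$. It satisfies
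\begin{equation}\label{twist}
\Delta_{m+n}^2=R_{m,n} (\Delta_m^2 \otimes \Delta_n^2).
\end{equation}

For two $n$-braids, we write
$$\alpha \arr{c} \beta$$
if the tangle $\alpha$ can be turned into $\beta$ by isotopies and exactly
$$2c+\wri(\beta)-\wri(\alpha)$$
oriented saddle moves, where $\wri$ is the writhe. We call $c$ the cost. Inserting a letter $\sigma_i$ into a braid word has cost zero; deleting one has cost one. Costs add up under composition, and an arrow may be applied inside a larger braid. Arrows are preserved by the symmetry $\sigma_i \mapsto \sigma_{n-i}$ and by reading words backwards. A sequence of arrows and conjugations of total cost $c$ is denoted by $\alpha \Arr{c} \beta$.

Apart from inserting and deleting letters, we only need one move.

\begin{lemma} For $k \geq 1$ and $m,n \geq 0$,
$$1_k \otimes R_{m,n} \arr{n} \Delta_{k+m}^{2 \lceil n/k \rceil} \otimes 1_n.$$
\end{lemma}

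\begin{proof} Close up the last $n$ strands of $R_{m,n}$ on the right hand side, by $n$ nested planar saddle moves. This leaves $n$ vertical strands on the far right. The partial closure of $R_{m,n}$ consists of $m$ vertical strands, positively encircled by $n$ parallel, mutually unlinked circles. Stack these circles in $\lceil n/k \rceil$ groups of size at most $k$. A group of $l$ circles is also the partial closure of $R_{l,m}$ on the left hand side. Using $l$ of the $k$ vertical strands on the left, we undo this closure by $l$ saddle moves.

We have used $2n$ saddle moves and arrived at a braid of the same writhe $2mn$, so the cost is $n$. By~\eqref{twist}, each factor $1_{k-l} \otimes R_{l,m}$ can be completed to $\Delta_{k+m}^2$ at no cost.
\end{proof}

Set $H_{m,n}=(\Delta_m \otimes \Delta_n)^{-1} X_{m,n}$ and $\pi_m=\sigma_{m-1} \cdots \sigma_1$. Letting the two innermost strands of $X_{m,n}$ cross first, we see that
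$$X_{m,n}=\sigma_m \, (\pi_m \otimes \delta_n) \, (1_1 \otimes X_{m-1,n-1} \otimes 1_1).$$
Since $\Delta_m=\pi_m (1_1 \otimes \Delta_{m-1})$ and $\Delta_n=\delta_n (\Delta_{n-1} \otimes 1_1)$, deleting this letter $\sigma_m$ turns $H_{m,n}$ into $1_1 \otimes H_{m-1,n-1} \otimes 1_1$. Hence, for $k \leq m,n$,
\begin{equation}\label{peel}
H_{m,n} \arr{k} 1_k \otimes H_{m-k,n-k} \otimes 1_k.
\end{equation}
Obviously, we also have $H_{m,n} \arr{0} X_{m,n}$.

There are two ways of removing a clasp. The first one leaves twists within the two bundles, but is slightly wasteful.

\begin{lemma} For $1 \leq k,n \leq r$ and $c=n+\min(k,n)$,
$$R_{r,n} \arr{c} \Delta_r^{2 \lceil r/k \rceil} \otimes \Delta_n^2.$$
\end{lemma}

\begin{proof} Let $l=\min(k,n)$. By~\eqref{peel},
$$X_{r,n} \arr{l} (\Delta_r \otimes \Delta_n)(1_l \otimes X_{r-l,n-l} \otimes 1_l).$$
Multiplying this arrow by its reverse gives
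$$R_{r,n} \arr{2l} (\Delta_r \otimes \Delta_n)(1_l \otimes R_{r-l,n-l} \otimes 1_l)(\Delta_r \otimes \Delta_n).$$
Now apply Lemma~1 to the middle factor, at cost $n-l$. The result is $\Delta_r^{2 \lceil n/l \rceil} \otimes \Delta_n^2$, and $\lceil n/l \rceil \leq \lceil r/k \rceil$.
\end{proof}

The second way leaves twists on $r$ strands taken from both bundles.

\begin{lemma} Let $r \geq 2$, $u=\lfloor r/2 \rfloor$ and $v=\lceil r/2 \rceil$. Then
$$H_{v,v}^2 \arr{v-u} \Delta_r^4 \otimes 1_{v-u}.$$
\end{lemma}

\begin{proof} We first pass to $R_{v,v}$ at no cost. If $r$ is even, then~\eqref{twist} finishes the proof. If $r$ is odd, write
$$R_{v,v}=(X_{v,u} \otimes 1_1)(1_u \otimes R_{v,1})(X_{u,v} \otimes 1_1).$$
Lemma~1 replaces the middle factor by $\Delta_r^2 \otimes 1_1$, at cost one. We obtain $R_{v,u} \Delta_r^2 \otimes 1_1$ and use~\eqref{twist} again.
\end{proof}

\section{Cables of Coxeter braids}

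The Jucys--Murphy braids
$$J_t=\sigma_{t-1} \cdots \sigma_1 \sigma_1 \cdots \sigma_{t-1}=\Delta_t^2 \Delta_{t-1}^{-2}$$
commute with each other. For an interval $I$, set $J_I=\prod_{t \in I} J_t$. This braid commutes with every braid supported on an interval which is contained in $I$ or disjoint from $I$. A product of Jucys--Murphy braids with a Coxeter element is called a Coxeter braid (see~\cite{GL}). We will show that $r$-stranded cables of such braids can be turned into $r$-braids efficiently.

Fix $r \geq 2$, $a \geq 1$ and $N=(a+1)r$. We divide the $N$ strands into tubes
$$U_j=\{jr+1,\ldots,jr+r\}, \qquad 0 \leq j \leq a,$$
and call the braids $\Delta_{U_j}^2$ tube twists. The braid $Y=X_{N-r,r}$ permutes the tubes cyclically, sending $U_j$ to $U_{j+1}$.

\begin{proposition} Let $m_0,\ldots,m_a \geq 0$, let $\mu=\sum_j j m_j$, and let $\gamma$ be an $r$-braid. Then
$$J_{U_0}^{m_0} \cdots J_{U_a}^{m_a} \, Y \, (\gamma \otimes 1_{N-r}) \Arr{r \mu} \beta,$$
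where $\beta$ reduces by positive Markov destabilisations to the $r$-braid
$$\Delta_r^{2M} \gamma, \qquad M=4 \mu+\sum_j m_j+a.$$
\end{proposition}

\begin{proof} Let $X_i$ and $H_i$ be the copies of $X_{r,r}$ and $H_{r,r}$ on $U_{i-1} \cup U_i$. By~\eqref{twist},
$$J_{U_j}=X_j \cdots X_1 X_1 \cdots X_j \, \Delta_{U_j}^2.$$
Half twists slide along the tubes. Therefore $J_{U_j}$ is the product of
$$P_j=H_j \cdots H_1 H_1 \cdots H_j$$
with $2j+1$ tube twists, namely $j+1$ on $U_j$ and one on each earlier tube. The braids $P_j$ commute with all braids supported in a single tube. Up to conjugation, we may thus push tube twists through $Y$ from any tube to the next. Our braid is conjugate to
$$P_1^{m_1} \cdots P_a^{m_a} \, \gamma' \, Y,$$
where $\gamma'$ is supported on $U_a$ and equals $\gamma$ times $\sum_j (2j+1)m_j$ full twists.

Let $u,v$ be as in Lemma~3. Let $h_i$ be the copy of $H_{v,v}$ on the last $v$ strands of $U_{i-1}$ and the first $v$ strands of $U_i$. Define the window $W_i$ to consist of the last $v$ strands of $U_{i-1}$ and the first $u$ strands of $U_i$. The windows are pairwise disjoint intervals of length $r$, and $W_i$ is disjoint from the support of $h_l$ for all $l>i$. By~\eqref{peel},
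$$P_j \arr{2uj} h_j \cdots h_1 h_1 \cdots h_j.$$
Lemma~3 replaces the square $h_1^2$ by $\Delta_{W_1}^4$, which commutes with all the remaining letters. Moving it aside uncovers the square $h_2^2$, and so on. Since $2u+(v-u)=r$, we get
$$P_j \arr{rj} \Delta_{W_1}^4 \cdots \Delta_{W_j}^4.$$
At total cost $r \mu$, we arrive at a braid
$$\beta=\alpha_1 \cdots \alpha_a \, \gamma' \, Y,$$
where $\alpha_i$ is a power of $\Delta_{W_i}^2$, with $2\mu$ full twists altogether.

It remains to destabilise $\beta$. Consider an $n$-braid $\alpha \, \theta \, X_{n-r,r}$ with $n>r$, where $\alpha$ does not involve the last strand and $\theta$ is an $r$-braid on the last $r$ strands. We have
$$X_{n-r,r}=\sigma_{n-r} \cdots \sigma_{n-1} \, (X_{n-1-r,r} \otimes 1_1),$$
and moving $\theta$ past $\sigma_{n-r} \cdots \sigma_{n-1}$ shifts it one step to the left. After this, $\sigma_{n-1}$ occurs only once. Removing it yields an $(n-1)$-braid of the same form, with $\delta_r \theta$ in place of $\theta$.

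Repeat this step until $r$ strands are left. Whenever $W_i$ has become the set of the last $r$ strands, make $\alpha_i$ a part of $\theta$. The final braid is $\gamma'$ times $2\mu$ full twists times $\delta_r^{ar}=\Delta_r^{2a}$, as claimed.
\end{proof}

\begin{remark} The model for the last step is the proof of Baader et al.~\cite{BFLZ} for the braid indices two and six, where twists on disjoint pairs of strands are merged into one $2$-stranded torus knot.
\end{remark}

\section{Parking and the semigroup}

Torus knots are closures of Coxeter braids~\cite{GL}. We need a version of this fact which is adapted to tubes of size $r$, and has few twists in the higher tubes. It comes from numbering the strands according to the parking rule of Konheim and Weiss~\cite{KW}. In this section $r=1$ is allowed.

\begin{proposition} Let $K=T(p,q)$ be a torus knot, $1 \leq r<p<q$, and $a=\lceil p/r \rceil-1$. The braid $\delta_p^q$ is conjugate to a braid
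$$J_1^{b_1} \cdots J_p^{b_p} \, \omega$$
with the following properties.
\begin{enumerate}
\item[(i)] In a suitable word for $\omega$, any two strands cross at most once. No strand of $\omega$ moves more than $r$ positions to the right.
\item[(ii)] All $b_t$ are equal to $\lfloor q/p \rfloor$ or $\lceil q/p \rceil$, and their sum is $q$.
\item[(iii)] For $j<a$ and $t \in U_j$, we have $b_t=n_j+\epsilon_t-\epsilon_{t+r}$. Here $n_j \in \Z$, and $\epsilon$ is a sequence in $\{0,1\}$ which is non-decreasing on every tube.
\item[(iv)] $\sum_t b_t \lfloor (t-1)/r \rfloor \leq D_r(K)$.
\end{enumerate}
\end{proposition}

\begin{proof} Think of $\Z/p$ as a circular street. Cars $1,2,3,\ldots$ enter it in turn, those with numbers in $U_j$ at the place $-jq$, and drive forward to the first free place. It is convenient to describe the outcome by formulas. Let $\nu_t(x)$ be the number of cars among the first $t$ that enter at $x$, and set
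$$o_t(x)=\max_{0 \leq z<p} \big( \nu_t(x-1)+\cdots+\nu_t(x-z)-z \big).$$
This is defined for all $t \geq 0$. For $t \leq p$, a term with $z=p$ would not affect the maximum, so
$$o_t(x+1)=\max(0,o_t(x)+\nu_t(x)-1).$$
Hence the set of occupied places $A_t=\{x \mid o_t(x)+\nu_t(x) \geq 1\}$ has the indicator function
\begin{equation}\label{flow}
\mathbf{1}_{A_t}(x)=\nu_t(x)+o_t(x)-o_t(x+1).
\end{equation}
Summing over $x$ shows $\# A_t=t$. The sets $A_t$ increase with $t$; let $x_t \in \{0,\ldots,p-1\}$ be the element of $A_t \setminus A_{t-1}$.

Shifting the entry points by $-q$ amounts to adding $r$ to the numbers of the cars. Thus $\nu_{t+r}(x)=\nu_t(x+q)$, except for $r$ more cars at $x=0$. With $f(t)=o_t(0)$, this implies
\begin{equation}\label{shift}
o_t(q)=f(t+r), \qquad A_t-q \subset A_{t+r} \quad (\text{if } t+r \leq p).
\end{equation}
Define a permutation $w$ and integers $b_t$ by
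$$x_t-q+b_t p=x_{w(t)}.$$
Then $w(t) \leq t+r$, by~\eqref{shift}. Moreover, $b_t$ is the number of integers in $[0,q)$ congruent to $x_t$ modulo $p$, which gives~(ii).

Now place $p$ points in the plane, the $t$-th one with modulus $t$ and argument $-2\pi(x_t+\frac{1}{2})/p \in (-2\pi,0)$. Rotate the plane by $2 \pi q/p$, and then move the $t$-th point radially, at constant speed, to modulus $w(t)$. This is a loop of configurations. The arguments are distinct at all times, so we may deform all moduli to one. The loop is therefore conjugate to $\delta_p^q$.

On the other hand, configurations with distinct moduli and with arguments in $(-2\pi,0)$ form a contractible set, which we use as a base point. During the rotation, the $t$-th point stays on its own circle and passes the positive real axis $b_t$ times. This is the braid $\prod_t J_t^{b_t}$. The radial motion avoids the positive real axis, and the moduli of two points agree at most once. It is a braid $\omega$ as in~(i).

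We are left with two computations. Summing~\eqref{flow} over $x=0,\ldots,q-1$ and using~\eqref{shift}, we obtain
$$b_1+\cdots+b_t=\sum_{x=0}^{q-1} \nu_t(x)+f(t)-f(t+r).$$
A car in $U_j$ contributes $n_j=\lceil (j+1)q/p \rceil-\lceil jq/p \rceil$ to the sum on the right. On each interval $[jr,jr+r]$, the function $f$ is a maximum of affine functions of slope $0$ or $1$. This proves~(iii), with $\epsilon_t=f(t)-f(t-1)$.

Since $f(r)=0$, the sum in~(iv) telescopes:
$$\sum_{j=1}^a (q-b_1-\cdots-b_{jr})=aq-r \sum_{j=1}^a \left\lceil \frac{jq}{p} \right\rceil+f(ar+r).$$
Choose $z \in [0,p)$ attaining the maximum in the definition of $f(ar+r)$. The cars in $U_j$ are counted there precisely if $[jq-z,jq)$ contains a multiple of $p$. So the last expression equals
$$aq-z-r \sum_{j=1}^a \left\lceil \frac{jq-z}{p} \right\rceil.$$
The remaining sum counts the pairs $i,l \geq 0$ with $ip+lq<aq-z$, sorted by $l=a-j$. As $l<p$, these pairs give distinct elements of $S$. The expression is therefore $m-r \, \#(S \cap [0,m))$ for $m=aq-z$, and~(iv) follows.
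\end{proof}

\section{The distance between torus knots}

The braid of Proposition~2 is not yet a cable, since its exponents vary within the tubes. We correct this by moving twists from one tube to the previous one. We keep the notation $N$ and $Y$ of Section~3.

\begin{lemma} Let $I \subset U_j$ be an interval of length $n \geq 1$, where $j \geq 1$, and let $1 \leq k \leq r$. Then, for some $c \leq n+k$,
$$Y J_I \arr{c} J_{I-r} \, Y \, \Delta_I^2 \, \Delta_{U_0}^{2 \lceil r/k \rceil}.$$
\end{lemma}

\begin{proof} In the braid $Y$, the last tube moves to the left across all other strands. Write $Y=Y_1 Y_2 Y_3$, where $Y_2$ is the copy of $X_{n,r}$ in which it crosses the strands starting in $I-r$. Then $Y_3$ is supported to the left of $I$ and commutes with $J_I$. By~\eqref{twist}, we have $J_I=\bar Y_2 J_{I-r} Y_2$, where $\bar Y_2$ is $Y_2$ read backwards. Thus
$$Y J_I=Y_1 \, (Y_2 \bar Y_2) \, J_{I-r} \, Y_2 Y_3.$$
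The bracket is a copy of $R_{n,r}$. By Lemma~2, with left and right exchanged, we may replace it by $\Delta_n^2 \otimes \Delta_r^{2 \lceil r/k \rceil}$. Both this braid and $Y_1$ commute with $J_{I-r}$. Finally, we slide the new twists down through $Y_2 Y_3$.
\end{proof}

\begin{proof}[Proof of Theorem~1] According to Borodzik and Livingston~\cite{BL}, a positive torus knot of genus $g$ with semigroup $S$ satisfies
$$\Upsilon(t)=-\min_{0 \leq m \leq 2g} \big( 2 \, \#(S \cap [0,m))+t(g-m) \big).$$
All integers $m \geq 2g$ belong to $S$, so $\frac{r}{2} \Upsilon(\frac{2}{r})=D_r-g$. The semigroup of $L$ contains all multiples of $r$, whence $D_r(L)=0$. With $D=D_r(K)$, the main term of the theorem is indeed $g(L)-g(K)+D$, and $e \geq 0$ by~\eqref{bound}. For $m \leq pq$, counting lattice points in a triangle gives $\#(S \cap [0,m)) \geq m^2/2pq$. We note the consequence
\begin{equation}\label{size}
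D \leq \frac{pq}{2r}.
\end{equation}

For the upper bound, let $a=\lceil p/r \rceil-1<p/r$. Set $k=1$ if $s \geq 14pr$, and $k=r$ otherwise. We will show $e \leq 3ak$, in three steps.

\smallskip
\noindent
i) \emph{Filling up.} Take the braid of Proposition~2 and add $N-p$ trivial strands on the right, with exponents $b_t=0$. We claim that
$$\omega \arr{0} Y \Delta_{U_0} \arr{0} Y \Delta_{U_0}^2.$$
Making all crossings of $\omega$ positive costs nothing, and yields the positive permutation braid of a permutation $w$ with $w(t) \leq t+r$. The braid $Y \Delta_{U_0}$ is a positive permutation braid as well. For each $i$, it sends $[1,i]$ to the $i$ largest elements of $[1,\min(N,i+r)]$, an interval containing $w([1,i])$. By the tableau criterion, its permutation dominates $w$ in the Bruhat order, so its reduced words contain a reduced word for $w$ as a subword (\cite{BB}, Theorems~2.6.3 and~2.2.2). This proves the claim.

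Next, we replace the exponents on the last tube $U_a$ by the sequence of the form $(m,\ldots,m,m+1,\ldots,m+1)$ with the same sum $\Sigma$, where $m=\lfloor \Sigma/r \rfloor$. Since $J_t \arr{0} \sigma_t J_t \sigma_t=J_{t+1}$, this costs nothing, provided no initial partial sum increases. The old sequence consists of $l=p-ar$ entries equal to $Q=\lfloor q/p \rfloor$ or $Q+1$, followed by zeros. Only the sums of the first $i<l$ entries need checking. If $m<Q$, the new entries are at most the old ones. If $m=Q$, the old sum is at least $\max(im,\Sigma-(r-i)(m+1))$, which is the new sum. If $m>Q$, the two sequences coincide. From now on, $b_t$ denotes the new exponents.

\smallskip
\noindent
ii) \emph{Levelling the tubes.} For $0 \leq j \leq a+1$ and $1 \leq i \leq r$, set
$$\lambda_j(i)=\sum_{l=j}^a b_{lr+i}, \qquad \ell_j=\min_i \lambda_j(i), \qquad \phi_j=\lambda_j-\ell_j.$$
With $m_j=\ell_j-\ell_{j+1} \geq 0$, we have
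$$b_{jr+i}=m_j+\phi_j(i)-\phi_{j+1}(i).$$
Let $\mu=\sum_j jm_j=\ell_1+\cdots+\ell_a$. Properties~(ii) and~(iv) of Proposition~2 give
\begin{equation}\label{budget}
r \sum_{j=0}^a m_j \leq q, \qquad r \mu+\sum_{j=1}^a \sum_{i=1}^r \phi_j(i) \leq D.
\end{equation}
By property~(iii), for $j \leq a$ the function $\phi_j(i)$ differs by a constant from
$$\epsilon_{jr+i}-\epsilon_{ar+i}+b_{ar+i}.$$
Its total variation is therefore at most $3$. View $\phi_j$ as a function on $U_j$, and list the maximal intervals of the sets $\{\phi_j \geq 3\}$, $\{\phi_j \geq 2\}$, $\{\phi_j \geq 1\}$, in this order. Their indicator functions add up to $\phi_j$. Each interval uses at least one unit of variation, since $\min \phi_j=0$. So there are at most three of them.

We run through these intervals $I$ for $j=a,a-1,\ldots,1$. At every stage, the braid is a product of Jucys--Murphy braids, followed by $Y$, followed by a product $\Theta$ of full twists on $U_0$ and on previously treated intervals. All these are contained in $I$ or disjoint from $I$, so $J_I$ commutes with $\Theta$. We move one factor $J_I$ from the beginning of the word to its end, then past $\Theta$, and apply Lemma~4. This lowers the exponents on $I$ by one and raises those on $I-r$ by one.

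When the turn of $U_j$ comes, its exponents are $m_j+\phi_j$, and afterwards they are all equal to $m_j$. In the end, the exponents on $U_0$ are $m_0+\phi_0$. At no cost, we raise them to $m_0+3$, and complete all twists in $\Theta$ to tube twists. Collecting tube twists as in Section~3, we reach the braid of Proposition~1 with
$$\gamma=\Delta_r^{2M'}, \qquad M' \leq 4+3a(\lceil r/k \rceil+1).$$
The cost so far is at most $\sum_{j \geq 1} \sum_i \phi_j(i)+3ak$.

\smallskip
\noindent
iii) \emph{Counting.} Apply Proposition~1. By~\eqref{budget}, the total cost $c$ is at most $D+3ak$. The resulting braid destabilises to $\delta_r^{s_0}$, where $s_0=r(M+M')$. From~\eqref{size}, \eqref{budget} and $r \leq ar<p$, we get
$$s_0 \leq 4D+q+p(8+3 \lceil r/k \rceil) \leq \frac{3pq}{r}+p(8+3 \lceil r/k \rceil).$$
For $k=r$, this is at most $14pq/r \leq s$. For $k=1$, it is at most $3pq/r+7pr \leq s$. We may thus continue to $\delta_r^s$ at no cost.

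We have built a cobordism from $K$ to $L$ out of $N-p$ births and some saddles. It has no local maxima, so it is connected. The quantity `writhe minus number of strands' is unchanged by conjugations and positive destabilisations, and drops by one with each birth. It starts at $2g(K)-1$ and ends at $2g(L)-1$. By the definition of the cost, the number of saddles minus the number of births is $2c+2g(L)-2g(K)$. The genus of the cobordism is therefore
$$g(L)-g(K)+c \leq g(L)-g(K)+D+3ak,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary~1] Feller and Krcatovich~\cite{FK} proved
$$\Upsilon_{T(p,q)}=\Upsilon_{T(p,q-p)}+\Upsilon_{T(p,p+1)}.$$
Hence $\Upsilon_{T(p,q)}=\frac{q}{p} \Upsilon_{T(p,p+1)}+O(1)$. The semigroup of $T(p,p+1)$ is the union of the intervals $[ip,ip+i]$. The maximum defining $D_r$ is attained at some $m=ip$ with $i<p$, where the value is $\sum_{j=1}^i (p-jr)$. Thus
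$$-\frac{r}{2} \Upsilon_{T(p,p+1)} \left( \frac{2}{r} \right)=\binom{p}{2}-\sum_{j \geq 1} \max(0,p-jr).$$
This is the number of pairs in $\{1,\ldots,p\}$ that are incongruent modulo~$r$, i.e. $t_r(p)$. Now apply Theorem~1.
\end{proof}

\section{The $4$-genus of cables}

The error in Theorem~1 is entirely due to Lemma~4. If we start with a cable, that lemma is not needed.

\begin{proof}[Proof of Theorem~2] Let $K=T(p,q)$ with $2 \leq p<q$, and apply Proposition~2 with tubes of size one. The permutation of $\omega$ is a $p$-cycle with $w(t) \leq t+1$. Therefore $\omega$ is the word $\sigma_{p-1} \cdots \sigma_1$, up to the signs of its letters. The semigroup has $g$ gaps, so $\sum_t b_t(t-1) \leq D_1(K)=g$. As the total writhe is $2g+p-1$, this is an equality, and all signs are positive.

Now use tubes of size $r$, with $a=p-1$ and $m_j=b_{j+1}$, so that $\mu=g$. For $\gamma=\delta_r^n$, the closure of the braid in Proposition~1 is the cable $K_{r,s'}$, where
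$$s'=r(2g+a)+r \sum_j m_j+n.$$
Here $2g+a$ is the blackboard framing of $K$. The writhe minus the number of strands of this braid is $r(2g-1)+(r-1)s'$. Proposition~1 leads to the closure of $\delta_r^{s'+2rg}$, at cost $rg$. The number of saddle moves is
$$2rg+\big( (r-1)(s'+2rg)-r \big)-\big( r(2g-1)+(r-1)s' \big)=2rg(r-1).$$
Choose $n$ so that $s'=-s$. The cobordism ends at the mirror image of $T(r,s-2rg)$, whence
$$g_4(K_{r,-s}) \leq rg(r-1)+\frac{(r-1)(s-2rg-1)}{2}=\frac{(r-1)(s-1)}{2}.$$
The reverse inequality is the bound of Wu and Sato, applied to the mirror image of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~3] Lemma~2 with $k=1$ and $n=r$ turns $R_{r,r}$ into $\Delta_r^{2r} \otimes \Delta_r^2$ at cost $r+1$, that is, by $r(r-1)^2+2$ saddle moves. Taking mirror images, we see that the closure $\Lambda$ of
$$R_{r,r}^{-1} (\Delta_r^{2r} \otimes \Delta_r^2)$$
becomes a trivial link with $2r$ components after that many saddle moves. Thus $\Lambda$ bounds a surface in $B^4$ without closed components, of Euler characteristic $2r-2-r(r-1)^2$. The link $\Lambda$ consists of $r$ parallel copies of the negative Hopf link with framings $r$ and $1$. The total self-linking number of this framed Hopf link is $r+1-2=r-1$.

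Resolve the positive double points of the given surface, and remove small balls around the negative ones. We obtain a connected embedded surface $F$ with
$$\chi(F)=1-2(h+c_+)-2c_-.$$
Equip all its inner boundary links with the framings $r$ and $1$. These extend to a normal framing of $F$, since nothing is prescribed along $K$. The push-off of $F$ is disjoint from $F$, so the induced framing of $K$ is $c_-(r-1)$.

Take $r$ parallel copies of $F$, fill in the $c_-$ copies of $\Lambda$, and attach $(r-1)(s-c_-r(r-1))$ positive half-twisted bands to the outer boundary. The result is a surface without closed components bounded by the knot $K_{r,s}$. Its Euler characteristic is
$$r-(r-1)s-2r(h+c_+)-2c_-,$$
which gives the stated genus.
\end{proof}

Theorem~2 suggests that the error in Theorem~1 is an artefact of our construction. We end with the corresponding question: does $d(T(p,q),T(r,s))$ equal the bound given by $\Upsilon(\frac{2}{r})$ for all sufficiently large~$s$?

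\end{document}
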